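\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\peaks}{\mathrm{peaks}}
\newcommand{\SST}{\mathrm{SST}}

\begin{document}

\title[Signed Little bumps and recording tableaux]{A short proof that
signed Little bumps\\ preserve Kra\'skiewicz recording tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey, Hamaker, Roberts and Young showed that signed Little bumps
realize the type C transition equations, and that two reduced words are
connected by bumps exactly when they have the same Kra\'skiewicz
recording tableau. We give a shorter proof, with no jeu de taquin, dual
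equivalence or computer verification. Our main tool is the fact that a
bump acts on each factor of a word by a sequence of bumps. The structure
theorem for type B Coxeter-Knuth graphs, a step in the original proof,
becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Stanley introduced the symmetric function $F_w$ in order to count the
set $R(w)$ of reduced words of a permutation $w$ \cite{Stanley}. Its
Schur expansion can be found by Edelman-Greene insertion \cite{EG}, or by
the transition equation of Lascoux and Sch\"utzenberger \cite{LaS}.
Little \cite{Little} proved that equation bijectively, using the
operations now called \emph{Little bumps}. Hamaker and Young \cite{HY}
then tied the two methods together: the classes of reduced words under
bumps are the fibers of the Edelman-Greene recording tableau.

For signed permutations, the corresponding objects are the type C Stanley
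symmetric functions $F^C_w$ \cite{BH}, Kra\'skiewicz insertion
\cite{Kr}, and Billey's transition equation \cite{Billey}. Billey,
Hamaker, Roberts and Young \cite{BHRY} defined signed Little bumps
$B^{\pm}_{(i,j)}$ and extended the theorems of Little and Hamaker-Young
to this setting. In this paper we reprove their results on these bumps.

We first fix notation. Let $B_\infty$ be the group of permutations $w$ of
$\mathbb Z\setminus\{0\}$ that move finitely many integers and satisfy
$w(-i)=-w(i)$. The transposition $t_{ij}$ exchanges $i$ with $j$ and
$-i$ with $-j$. Call $w$ \emph{increasing} if $w(1)<w(2)<\cdots$. If $w$
is not increasing, let $r>0$ be maximal with $w(r)>w(r+1)$, let $s$ be
maximal with $w(s)<w(r)$, and put
\[
T(w)=\{\,wt_{rs}t_{ir} : i<r,\ i\neq0,\ \ell(wt_{rs}t_{ir})=\ell(w)\,\}.
\]

\begin{thm}[{\cite[Thm.~1.1]{BHRY}}]\label{t:transition}
If $w$ is not increasing, then $B^-_{(r,s)}$ is a bijection from $R(w)$
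to $\bigcup_{w'\in T(w)}R(w')$ that preserves peak sets. It therefore
realizes the transition equation $F^C_w=\sum_{w'\in T(w)}F^C_{w'}$.
\end{thm}

Two reduced words \emph{communicate} if some sequence of bumps takes one
to the other. The main theorem describes this relation through the
Kra\'skiewicz recording tableau $Q'$.

\begin{thm}[{\cite[Thm.~1.2]{BHRY}}]\label{t:main}\leavevmode
\begin{enumerate}
\item If $\ell(wt_{ij})=\ell(w)-1$, then $B^{\pm}_{(i,j)}$ sends each
word in $R(w)$ to a reduced word for some $wt_{ij}t_{kl}$ of length
$\ell(w)$.
\item Reduced words $a$ and $b$ communicate if and only if $Q'(a)=Q'(b)$.
\item Every standard shifted tableau is $Q'(a)$ for exactly one reduced
word $a$ of an increasing signed permutation.
\end{enumerate}
\end{thm}

In \cite{BHRY}, the main theorem rests on the fact that $Q'$ turns
Coxeter-Knuth moves into Haiman's shifted dual equivalences \cite{Haiman},
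which is proved there by shifted jeu de taquin. We argue in the opposite
direction and deduce the following from Theorem~\ref{t:main}.

\begin{thm}[{\cite[Thm.~1.3]{BHRY}}]\label{t:graph}
The map $Q'$ takes each component of the Coxeter-Knuth graph $CK_B(w)$
isomorphically onto a standard shifted dual equivalence graph. Each
standard shifted dual equivalence graph is isomorphic to $CK_B(w)$ for
some increasing $w$.
\end{thm}

There are three simplifications. First, a bump is an alternating path for
two sign-reversing involutions. This gives termination, invertibility and
the image at once, and replaces the analysis of moving boundaries in
\cite{BHRY}. Second, a bump acts on each prefix by bumps, so we only need
to show that bumps preserve the \emph{shape} of $Q'$. This removes jeu de
taquin and dual equivalence from the proof. Third, the same restriction
principle reduces the commutation of bumps with Coxeter-Knuth moves to
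words of length three and a few exceptions. In \cite{BHRY} that step is a
check of all bumps on words of length four in $B_5$, left to the reader
or a computer. Here it is two short tables, printed in full. The only
result we quote, apart from standard Coxeter group facts, is
Theorem~\ref{t:kr} of Kra\'skiewicz and T.~K.~Lam.

Several ideas come from earlier work. Commuting bumps with Coxeter-Knuth
moves is the strategy of \cite{HY} and \cite{BHRY}; Marberg
\cite{Marberg} extends the results of \cite{HY} to involution words. From
\cite{BHRY} we also keep the ideas of reading the shape from a largest
peak set and of bumping down to an increasing permutation. Marked words,
and termination by finiteness, are due to Lam and Shimozono \cite{LS} in
affine type A. They also run a bump one factor at a time, for cyclically
decreasing factors. The alternating path is an instance of the involution
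principle \cite{GM}. Finally, \cite[Thm.~1.4]{BHRY} gives local axioms
for abstract shifted dual equivalence graphs. That separate result is not
needed for the theorems above, and we do not reprove it.

Section~\ref{s:background} collects the background.
Section~\ref{s:bumps} defines bumps and proves Theorems~\ref{t:transition}
and~\ref{t:main}(1). The rest of Theorem~\ref{t:main} is proved in
Section~\ref{s:Q}, and Theorem~\ref{t:graph} in Section~\ref{s:graphs}.
Section~\ref{s:open} lists two questions.

\section{Background}\label{s:background}

\subsection{Signed permutations}

The Coxeter generators of $B_\infty$ are $s_0=t_{-1,1}$ and
$s_x=t_{x,x+1}$ for $x>0$. The \emph{product} of a word $a=a_1\cdots a_p$
is $w=s_{a_1}\cdots s_{a_p}$. A \emph{factor} of $a$ is a consecutive
subword.

The \emph{wiring diagram} of $a$ has one wire at each nonzero integer
height. In column $k$, the wires at heights $a_k$ and $a_k+1$ cross, as do
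those at heights $-a_k$ and $-a_k-1$. If $a_k=0$, there is instead one
crossing, of the wires at heights $\pm1$. \emph{Wire $j$} has height $j$ at
the right edge, and so has height $w(j)$ at the left edge. If wires $i$ and
$j$ cross in column $k$, then deleting $a_k$ changes the product to
$wt_{ij}$.

We use these standard facts \cite[Chs.~1 and~8]{BB}. A word is reduced if
and only if no two wires cross twice. In a reduced word for $w$, wires
$i<j$ cross if and only if $w(i)>w(j)$, if and only if
$\ell(wt_{ij})<\ell(w)$. Also,
\begin{equation}\label{e:length}
\ell(w)=\#\{0<i<j: w(i)>w(j)\}+\sum_{i>0,\ w(i)<0}|w(i)|.
\end{equation}

\begin{lem}\label{l:cover}
If $i<m$ and $\ell(vt_{im})=\ell(v)+1$, then $v(i)<v(m)$, and no $k$
satisfies both $i<k<m$ and $v(i)<v(k)<v(m)$.
\end{lem}

\begin{proof}
Delete the crossing of wires $i$ and $m$ from a reduced word for
$vt_{im}$. This gives a reduced word for $v$ in which these wires do not
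cross but are adjacent somewhere. A wire $k$ as described would cross
neither of them, so it would separate them everywhere.
\end{proof}

\subsection{Coxeter-Knuth moves and Kra\'skiewicz insertion}

A word $a$ has a \emph{peak} at $k$ if $a_{k-1}<a_k>a_{k+1}$. The function
$F^C_w$ is the sum over $a\in R(w)$ of a quasisymmetric function that
depends only on $\ell(w)$ and the set $\peaks(a)$ \cite{BH}.

Write $x^\pm=x\pm1$. The \emph{type A pairs} $(u\mid u')$ are the relations
of \cite{EG}:
\[
(zxy\mid xzy)\ \text{ and }\ (yxz\mid yzx)\ \text{ for }x<y<z,
\qquad (x^+x\,x^+\mid x\,x^+x)\ \text{ for }x>0.
\]
We call $u$ and $u'$ \emph{partners}. Note that $u'$ is the one with a
peak.

The type B Coxeter-Knuth move $\beta$ of \cite{Kr}, as given in
\cite[Sec.~2.2]{BHRY}, can be worded as follows. Let $d=d_1d_2d_3d_4$ be
reduced. If $d$ has no peak, then $\beta(d)=d$. Set $\beta(0101)=1010$. For
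any other $d$ with a peak at $2$, replace $d_2d_3d_4$ by its partner if
$d_3<d_4$, and replace $d_1d_2d_3$ by its partner if $d_3>d_4$. If $d$ has
a peak at $3$, reverse it, apply $\beta$, and reverse again.

The map $\beta$ is an involution that preserves products. We call its
nontrivial orbits \emph{type B pairs}. Up to reversal, these are
$\{0101,1010\}$ and the pairs of reduced words
\begin{equation}\label{e:pair}
\{eu,\ eu'\},\qquad\text{where $(u\mid u')$ is a type A pair and }e<u_1.
\end{equation}
Indeed, the case $d_3<d_4$ gives \eqref{e:pair}, and the case $d_3>d_4$
gives its reversal. Let $\beta_i$ apply $\beta$ in positions
$i,\dots,i+3$. The \emph{class} of a reduced word is its orbit under the
$\beta_i$.

For a strict partition $\lambda$, let $\SST(\lambda)$ be the set of
standard shifted tableaux of shape $\lambda$, in French notation. An entry
$k$ is a \emph{descent} if $k+1$ is in a higher row. It is a \emph{peak} if
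$k>1$ and $k$ is a descent while $k-1$ is not.

\begin{thm}[Kra\'skiewicz \cite{Kr}, Lam \cite{TKLam}]\label{t:kr}
Kra\'skiewicz insertion assigns to each reduced word $a=a_1\cdots a_p$ a
standard shifted tableau $Q'(a)$ with $p$ cells, of shape $\sh(a)$, say.
It has the following properties.
\begin{enumerate}
\item The entries $1,\dots,k$ of $Q'(a)$ form $Q'(a_1\cdots a_k)$.
\item $Q'$ is a bijection from the class of $a$ to $\SST(\sh(a))$.
\item $\peaks(Q'(a))=\peaks(a)$.
\end{enumerate}
\end{thm}

We will not need the insertion rule itself.

\subsection{Shapes and increasing permutations}

A word or tableau of size $p$ with peaks $k_1<\dots<k_q$ has \emph{peak
composition} $(k_1,k_2-k_1,\dots,p-k_q)$.

\begin{lem}\label{l:shape}
The lexicographically largest peak composition in $\SST(\lambda)$ is
$\lambda$. Hence $\sh(a)$ is the largest peak composition in the class of
$a$.
\end{lem}

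\begin{proof}
The tableau filled row by row has peak composition $\lambda$. In any
tableau with at least two rows, if the second row begins with $k+1$, then
the first peak is $k$, and $k\le\lambda_1$. If $k=\lambda_1$, remove the
first row and use induction. The second claim follows from
Theorem~\ref{t:kr}(2,3).
\end{proof}

By \eqref{e:length}, the increasing signed permutations of length $p$
correspond to the strict partitions $\lambda$ of $p$. Here $w(\lambda)$ is
the one whose values begin $-\lambda_1,-\lambda_2,\dots$ and are positive
after that. The \emph{content} of a cell is its column index minus its row
index. Let $\cont(T)$ be the word whose $k$th letter is the content of the
cell of $T$ containing $k$. Part (1) below is well known; compare
\cite{BH,Haiman}.

\begin{lem}\label{l:content}\leavevmode
\begin{enumerate}
\item Reversing $\cont(T)$ gives a bijection $\SST(\lambda)\to
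R(w(\lambda))$.
\item The words $\cont(T)$ with $T\in\SST(\lambda)$ form one class, and
$Q'(\cont(T))=T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A reduced word has an increasing product exactly when no two positive
wires cross, and this property passes to suffixes. Now $s_xw(\lambda)$ is
increasing and longer than $w(\lambda)$ exactly when $x$ is zero or a part
of $\lambda$, and $x+1$ is not a part. This says that a cell of content $x$
can be added to $\lambda$. In that case $s_xw(\lambda)=w(\mu)$, where
$\mu$ is the enlarged shape. So a word in $R(w(\lambda))$, read from the
right, builds $\lambda$ one cell at a time, and conversely.

(2) By (1) these words make up $R(w(\lambda)^{-1})$, which is a union of
classes. The content drops from $k$ to $k+1$ exactly when $k$ is a descent
of $T$, so $\peaks(\cont(T))=\peaks(T)$. By Lemma~\ref{l:shape}, one of the
classes has shape $\lambda$. It has $|\SST(\lambda)|$ elements, so it is
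the only class. Thus $\sh(\cont(T))$ is the shape of $T$, for every $T$.
Apply this to each prefix and use Theorem~\ref{t:kr}(1).
\end{proof}

\section{Pushes, exchanges, and the signed Little bijection}\label{s:bumps}

Fix $v\in B_\infty$ and $j\ne0$. A \emph{marked word} is a pair $(b,k)$
such that deleting $b_k$ leaves a word in $R(v)$, and wire $j$ crosses some
wire $m$ in column $k$. The product of $b$ is then $vt_{jm}$. The marked
word is \emph{positive} if wire $m$ is above wire $j$ just to the right of
column $k$, and \emph{negative} otherwise. There are two sign-reversing
involutions.

\emph{The push.} Let wire $j$ have height $\pm h$, with $h>0$, just to the
right of column $k$. Exactly two letters in column $k$ involve this wire,
namely $h-1$ and $h$. One crosses it with the wire above, and the other
with the wire below. The push replaces $b_k$ by the other of these two
letters.

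\emph{The exchange.} Outside column $k$, wires $j$ and $m$ cross in the
same columns as they do when $b_k$ is deleted, so they cross there at most
once. If they do not cross there, then $\ell(vt_{jm})>\ell(v)$. In this
case $b$ is reduced and its sign is that of $m-j$. If they cross in a
column $l\neq k$, then $b$ is not reduced. Deleting $b_l$ leaves a word of
length $\ell(v)$ with product $v$, so $(b,l)$ is also a marked word. Its
sign is opposite to that of $(b,k)$, because the two wires change order
once between the two places where the signs are read. The exchange swaps
$(b,k)$ and $(b,l)$. It is defined exactly on the marked words that are not
reduced.

Let $R^+(v,j)$ be the union of the sets $R(vt_{jm})$ over all $m>j$ with
$\ell(vt_{jm})=\ell(v)+1$. Define $R^-(v,j)$ likewise with $m<j$. Each word
in these sets has a unique marking, at the crossing of wires $j$ and $m$.
This identifies them with the positive and the negative reduced marked
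words.

\begin{thm}\label{t:path}
Starting at a reduced marked word, alternate pushes and exchanges. This
process reaches another reduced marked word, and it defines mutually
inverse bijections between $R^+(v,j)$ and $R^-(v,j)$.
\end{thm}

\begin{proof}
Join marked words that differ by a push or an exchange. In this finite
graph the reduced words have degree one and all others have degree two. So
each reduced word is an end of a path whose other end is reduced. The edges
of the path alternate, beginning and ending with a push. Their number is
odd, so the two ends have opposite signs.
\end{proof}

\begin{defn}
Suppose $\ell(wt_{jm})=\ell(w)-1$. The \emph{Little bump} $B_{j,m}$ is the
restriction to $R(w)$ of the map in Theorem~\ref{t:path}, with
$v=wt_{jm}$. For $i<k$, put $B^-_{(i,k)}=B_{i,k}$ and
$B^+_{(i,k)}=B_{k,i}$.
\end{defn}

This is the algorithm of \cite[Sec.~3]{BHRY}. For $B^-$, every push starts
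from a positive marked word, so it moves a crossing down one row. If two
wires then cross twice, their other crossing is moved down next. For $B^+$
the crossings move up. For instance, $B^-_{(-2,1)}$ acts by
\begin{gather*}
1021201\to1011201\to1010201\to1010211\to1010212\\
\to0010212\to0110212\to0120212\to0120312,
\end{gather*}
as in the example given there. Theorem~\ref{t:main}(1) is contained in
Theorem~\ref{t:path}, which also shows that each bump is undone by a bump.

\begin{lem}\label{l:rules}\leavevmode
\begin{enumerate}
\item A bump on $R(w)$ is determined by its first push on any one word.
\item Reversing all words turns bumps into bumps.
\item Suppose a push produces a letter $x$, and another $x$ is separated
from it only by letters that differ from $x$ by at least $2$. Then this
other $x$ is pushed next. It goes to $1$ if $x=0$. If $x>0$, both pushes
raise or both pushes lower.
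\end{enumerate}
\end{lem}

\begin{proof}
(1) The first push determines $(j,m)$ up to an overall sign, and
$B_{j,m}=B_{-j,-m}$ by the mirror symmetry of the diagram.

(2) Once $b_k$ is deleted, the push is determined by the height of one wire
at the place of the deletion. The exchange passes to the second crossing of
two wires. Neither depends on the end from which wires are labeled, so
reversal just replaces $(v,j)$ by $(v^{-1},v(j))$.

(3) The same two wires cross in both columns. If $x>0$, the absolute
heights of wire $j$ just to the right of these columns are $x$ and $x+1$,
in some order. So undoing the first push and making the second change $x$
in opposite directions.
\end{proof}

The next lemma is our main tool. Fix an interval $I$ of positions, and let
$b_I$ be the factor of $b$ in $I$. A \emph{run} of a bump is a maximal
sequence of consecutive pushes in $I$.

\begin{lem}[Restriction]\label{l:restrict}\leavevmode
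\begin{enumerate}
\item During a bump, the factor in $I$ is reduced except between two pushes
of the same run, and each run is a bump of this factor. So every reduced
word that appears in $I$ communicates with the original factor.
\item Apply one bump to two words of $R(w)$ that agree outside $I$,
counting each run as a single step. As long as the two factors in $I$ have
the same product, the next step is the same for both words: both stop, or
both make the same push outside $I$, or both apply the same bump to their
factors.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In an intermediate word $b$, wires $j$ and $m$ cross in the column
just pushed and in the column to be pushed next. If both columns are in
$I$, then $b_I$ is not reduced. Otherwise, deleting one that is outside
$I$ exhibits $b_I$ as a factor of a reduced word. During a run the letters
outside $I$ are fixed. Hence so are the height $j'$ of wire $j$ at the
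right edge of $I$, and the product $v'$ of $b_I$ with its marked letter
deleted. The pushes and exchanges of the run are those for $(v',j')$, and
they lead from one reduced factor to the next.

(2) Assume that all steps so far have been the same. The current words
agree outside $I$, and their factors are reduced with equal products. So
they have the same product $vt_{jm}$, and their diagrams agree outside $I$.
Wires $j$ and $m$ cross at most once in $I$, and their heights at the edges
of $I$ determine whether they do. Thus both words have the same crossings
of $j$ with $m$, if a crossing in $I$ is recorded without its column. The
next step takes place at the crossing that was not just pushed, if there is
one. Outside $I$, the push is determined by the height of wire $j$. Inside
$I$, the run is $B_{j',m'}$, where $j'$ and $m'$ are the heights of the two
wires at the right edge of $I$.
\end{proof}

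We now compute the bumps of three-letter words. A bump of a type A pair
$(u\mid u')$ is \emph{exceptional} if its first push on $u$ lowers the $2$
in $201$ or $102$, or lowers the $1$ in $z01$ or $10z$, where $z\ge2$.

\begin{lem}\label{l:three}
A bump takes a three-letter word with a peak to a word with a peak. A bump
that is not exceptional takes a type A pair $(u\mid u')$ to a type A pair
$(B(u)\mid B(u'))$.
\end{lem}

\begin{proof}
If the letters are distinct, then by reversal we may take the pair to be
$(zxy\mid xzy)$ with $x<y<z$. These words differ by a commutation, so the
bump begins with the same push on the same letter in both. If the letters
remain distinct, we get a pair of the same form. Otherwise two letters
become equal, and Lemma~\ref{l:rules}(3) gives the following complete list.
\[
\begin{array}{c|l|l|l|l}
 &\text{case}&\text{first push}& zxy\to{} & xzy\to{}\\ \hline
1& z=y^+,\ y>x^+ &\text{lower }z& yxy\to yxy^- & xyy\to xyy^-\\
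2& z=y^+,\ y=x^+ &\text{lower }z& yxy          & xyy\to xyx\\
3& z=y^+         &\text{raise }y& zxz\to z^+xz & xzz\to xz^+z\\
4& y=x^+,\ x>0   &\text{lower }y& zxx\to zx^-x & xzx\to x^-zx\\
5& y=1,\ x=0     &\text{lower }y& z00\to z10   & 0z0\to 1z0\\
6& y=x^+,\ z>y^+ &\text{raise }x& zyy\to zyy^+ & yzy\to yzy^+\\
7& y=x^+,\ z=y^+ &\text{raise }x& zyy\to zyz   & yzy
\end{array}
\]
Every output in the last column has a peak. The two outputs form a type A
pair except in row 5 and in row 2 with $x=0$, which are the exceptional
bumps.

It remains to treat $x\,x^+x$, together with its partner when $x>0$. Its
first push must be on an end letter. The inverse of row 2 starts by raising
the last letter. For $x>0$, the inverse of row 7 starts by lowering the
first letter. By Lemma~\ref{l:rules}(1), these and their reversals are all
the bumps of this word.
\end{proof}

\begin{cor}\label{c:peaks}
Bumps preserve peak sets.
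\end{cor}

\begin{proof}
Apply Lemmas~\ref{l:restrict}(1) and~\ref{l:three} to each interval of
three positions, both for the bump and for its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transition}]
Let $v=wt_{rs}$. Then $\ell(v)=\ell(w)-1$ by \eqref{e:length}, and $v$ is
increasing on the positions after $r$. Also, $s$ is the first of these
positions where $v$ exceeds $v(r)$. So Lemma~\ref{l:cover} gives
$R^+(v,r)=R(w)$, while $R^-(v,r)=\bigcup_{w'\in T(w)}R(w')$ by definition.
Now apply Theorem~\ref{t:path} and Corollary~\ref{c:peaks}.
\end{proof}

The transition recursion terminates \cite{Billey}. We include the short
argument.

\begin{lem}\label{l:terminate}
Every reduced word communicates with a reduced word for an increasing
signed permutation.
\end{lem}

\begin{proof}
Let $w'=vt_{ir}\in T(w)$. Then $w'(r)=v(i)<v(r)<w(r)$. We claim that $w'$,
like $v$, is increasing after position $r$. The values there change only if
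$i<-r$, when $v(-i)$ is lowered to $-v(r)$. If also $-i-1>r$, then
$v(i)<v(i+1)$. Lemma~\ref{l:cover} now gives $v(i+1)>v(r)$, that is,
$v(-i-1)<-v(r)$. This proves the claim.

So $B^-_{(r,s)}$ either reaches an increasing permutation or decreases the
pair $(r,w(r))$ lexicographically. Since $w(r)\ge-r-\ell(w)$ and the length
is constant, the latter can happen only finitely often.
\end{proof}

\section{Bumps and the Kra\'skiewicz recording tableau}\label{s:Q}

In this section we show that bumps commute with Coxeter-Knuth moves, and we
deduce the rest of Theorem~\ref{t:main}.

\begin{lem}\label{l:four}
A bump takes a type B pair to a type B pair.
\end{lem}

\begin{proof}
Start with a pair $\{eu,eu'\}$ as in \eqref{e:pair}, and take
$I=\{2,3,4\}$. By Lemmas~\ref{l:restrict}(2) and~\ref{l:three}, until an
exceptional run occurs, the two words have the same first letter and end in
a type A pair. If no run is exceptional, the outputs have this form. The
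first output has a peak at $2$ by Corollary~\ref{c:peaks}, so the outputs
again satisfy \eqref{e:pair}.

Otherwise, let $eu$ and $eu'$ now denote the words at the start of the
first exceptional run. Then $u_2=0$, and we claim that still $e<u_1$. By
Lemmas~\ref{l:restrict}(1) and~\ref{l:three}, the first three letters of
the first word have a peak whenever they are reduced. This rules out
$e>u_1$. If $e=u_1$, then the last push was in position $1$, and the next
one lowers $u_1$. By Lemma~\ref{l:rules}(3), the previous word began with
$u_1^+\,u_1\,0$, which is ruled out in the same way.

Deleting the letter about to be pushed must leave a reduced word. This
excludes lowering the $1$ in $u=10z$, and it excludes $e=0$ when $u=z01$.
So either the run lowers the $2$ in $0102$ or $1201$, or it lowers the last
letter of $ez01$ with $0<e<z$. These words are reduced, so the run begins
the bump. By Lemma~\ref{l:rules}(3), the complete bumps are as follows.
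\[
\begin{array}{l|l|l}
0102\to0101 & 0120\to0110\to0010\to1010 &\\
1201\to1101\to0101 & 1021\to1011\to1010 &\\
ez01\to ez00\to ez10 & e0z1\to e0z0\to e1z0 & 1<e<z\\
1z01\to1z00\to1z10\to2z10 & 10z1\to10z0\to11z0\to21z0 & z>2\\
1201\to1200\to1210 & 1021\to1020\to1120\to2120 &
\end{array}
\]
In each row the outputs form a type B pair.

The reversals of \eqref{e:pair} are covered by Lemma~\ref{l:rules}(2).
Finally, a bump of $0101$ starts by raising the first letter, raising the
last letter, or lowering the last letter. These bumps are the inverses of
the second row, the first row, and the reversal of the first row,
respectively. So they take $\{0101,1010\}$ to type B pairs.
\end{proof}

\begin{cor}\label{c:commute}
If $B$ is a bump on $R(w)$ and $a\in R(w)$, then
$B(\beta_i(a))=\beta_i(B(a))$.
\end{cor}

\begin{proof}
If $\beta_i$ fixes $a$, then it fixes $B(a)$ by Corollary~\ref{c:peaks}.
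Otherwise take $I=\{i,\dots,i+3\}$. By Lemmas~\ref{l:restrict}(2)
and~\ref{l:four}, after every step the two words agree outside $I$ and form
a type B pair in $I$.
\end{proof}

\begin{thm}\label{t:Q}
If $b$ is obtained from $a$ by a bump, then $Q'(a)=Q'(b)$.
\end{thm}

\begin{proof}
By Corollaries~\ref{c:commute} and~\ref{c:peaks}, the bump maps the class
of $a$ into the class of $b$ and preserves peak sets. The inverse bump does
the same in the other direction. By Lemma~\ref{l:shape}, $\sh(a)=\sh(b)$.
Thus communicating words have the same shape.

By Lemma~\ref{l:restrict}(1), the prefixes $a_1\cdots a_k$ and
$b_1\cdots b_k$ communicate for every $k$, so they have the same shape. By
Theorem~\ref{t:kr}(1), these shapes determine $Q'(a)$ and $Q'(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, parts (2) and (3)]
Let $A_p$ be the set of reduced words of length $p$ for increasing signed
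permutations. Let $S_p$ be the set of standard shifted tableaux with $p$
cells. For $T\in S_p$, the word $\cont(T)$ communicates with some word of
$A_p$ by Lemma~\ref{l:terminate}. That word has recording tableau $T$, by
Theorem~\ref{t:Q} and Lemma~\ref{l:content}(2). So $Q'\colon A_p\to S_p$ is
onto. Since $|A_p|=|S_p|$ by Lemma~\ref{l:content}(1), it is a bijection.
This proves (3).

Communicating words have the same recording tableau by Theorem~\ref{t:Q}.
Conversely, suppose $Q'(a)=Q'(b)$. Each of $a$ and $b$ communicates with a
word of $A_p$ having this recording tableau, and by (3) it is the same
word. This proves (2).
\end{proof}

\section{Coxeter-Knuth graphs and shifted dual equivalence}\label{s:graphs}

Read a standard shifted tableau $T$ by rows, from left to right and from
top to bottom. Let $\rho(T)$ be the word whose $k$th letter is the position
of $k$ in this reading. Haiman's shifted dual equivalence $h_i$ is given by
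$\rho(h_i(T))=\beta_i(\rho(T))$; see \cite{Haiman} and
\cite[Sec.~4]{BHRY}. The \emph{standard shifted dual equivalence graph} of
shape $\lambda$ has vertex set $\SST(\lambda)$, and its $i$-edges are the
nontrivial orbits of $h_i$. The graph $CK_B(w)$ is defined in the same way
from $R(w)$ and the $\beta_i$. In both graphs the vertices are labeled by
their peak sets, and isomorphisms must preserve all labels.

\begin{lem}\label{l:h}
We have $\beta_i(\cont(T))=\cont(h_i(T))$.
\end{lem}

\begin{proof}
The words $\cont(T)$ and $\rho(T)$ have the same ascents, so $\beta_i$
fixes both or neither. Suppose it fixes neither. Given the ascents, the
move is decided by comparing two letters in positions $k$ and $k+2$. At
least one of these letters is larger than a neighbor, and so is nonzero.

If $k+2$ is in a weakly lower row of $T$ than $k$, then both words increase
from position $k$ to position $k+2$. If it is in a higher row and weakly to
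the left, then both decrease. If it is in a higher row and strictly to the
right, then only $k+1$ can lie between the two cells. This forces both
cells to have content $0$, which was excluded.

So the comparison has the same strict outcome in both words, and $\beta_i$
swaps the same two positions $l$ and $l+1$ in each. The two contents differ
by at least $2$, so swapping $l$ and $l+1$ in $T$ gives a standard tableau.
It is $h_i(T)$, and its content word is $\beta_i(\cont(T))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:graph}]
Let $T=Q'(a)$. By Theorem~\ref{t:main}(2) and Lemma~\ref{l:content}(2), a
sequence of bumps takes $a$ to $\cont(T)$. By Corollary~\ref{c:commute} and
Lemma~\ref{l:h}, the same sequence takes $\beta_i(a)$ to $\cont(h_i(T))$.
Hence $Q'(\beta_i(a))=h_i(Q'(a))$. With Theorem~\ref{t:kr}(2,3), this
proves the first claim.

By Lemma~\ref{l:content} and reversal, $CK_B(w)$ is connected when $w$ is
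increasing. By Theorem~\ref{t:main}(3), every shape occurs for some
increasing $w$. This proves the second claim.
\end{proof}

\section{Open problems}\label{s:open}

\begin{enumerate}
\item A type D bump that commutes with the Coxeter-Knuth relations of
\cite{TKLam} is asked for in \cite{BHRY}. Can one be built from two
involutions on marked words, so that Lemma~\ref{l:restrict} still holds?
\item Do the local axioms of \cite[Thm.~1.4]{BHRY} have a comparably short
proof?
\end{enumerate}

\end{document}
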